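\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{itheorem}[subsection]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}
\def\AA{{\mathbf A}}
\def\FF{{\mathbf F}}
\def\LL{{\mathbf L}}
\def\NN{{\mathbf N}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\card}{card}
\def\Def{{\rm Def}}
\def\TrF{{\rm Tr}\,{\rm Frob}}

\begin{document}

\title[The arithmetic Poincar\'e series over $\ZZ$]{The arithmetic Poincar\'e series over the integers}
\author{Claude}
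\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection{}
Let $X$ be a closed subscheme of $\AA^m_\ZZ$. For a power $q$ of a prime $p$, write $\ZZ_q$ for the Witt vectors of $\FF_q$. Let $N_{n,q}$ be the number of points of $X(\ZZ_q/p^{n+1})$ which come from $X(\ZZ_q)$. The Serre series
$$P_q(T)=\sum_{n\ge0}N_{n,q}T^n$$
is rational by a theorem of Denef \cite{De}. Denef and Loeser \cite[Theorem 0.2]{DL} constructed a canonical rational series, whose coefficients are virtual Chow motives over $\QQ$, from which $P_p(T)$ is recovered for all $p$ outside a finite set.

That finite set is not specified, and it depends on the coefficients of the equations: it contains $p$ when $X$ is given by $x(x-p)=0$. At a prime in this set, the theorem says nothing about any of the series $P_{p^r}(T)$.

We extend the series of Denef and Loeser over the whole of $\Spec\ZZ$. Only finitely many \emph{finite fields} then remain exceptional, and their size is bounded independently of the coefficients. For a base ring $A$, let $K_0^v(A)_\QQ$ be the ring of rational combinations of motives of $A$-schemes, defined in \ref{mot}. Let $\LL$ be the class of the affine line.

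\begin{itheorem}\label{global}
Let $m\ge1$, $d\ge2$, and put $B=d^{\,2^{2m+1}}$. There are an integer $q_0$ and a finite product $\Delta(T)$ of factors $1-\LL^aT^b$, with $a\in\ZZ$ and $b\ge1$, which depend only on $m$ and $d$ and have the following property. To every $X\subset\AA^m_\ZZ$ defined by polynomials of degree at most $d$ is attached a canonical series $P_{{\rm ar},X}(T)$ in $K_0^v(\ZZ)_\QQ[[T]]$ such that:
\begin{enumerate}
\item $\Delta(T)P_{{\rm ar},X}(T)$ is a polynomial;
\item the fibre of $P_{{\rm ar},X}(T)$ over $\QQ$ is the series of Denef and Loeser;
\item for $q=p^r$, we have $\TrF_q\,P_{{\rm ar},X}(T)=P_q(T)$ as soon as $p>B$ or $q>q_0$.
\end{enumerate}
\end{itheorem}

Separated schemes of finite type are handled by affine covers (Remark \ref{nonaff}).

\subsection{}
The series is characterized by its fibres at the points of $\Spec\ZZ$, and these come from a local construction. Let $\cO$ be a complete discrete valuation ring with uniformizer $\pi$ and perfect residue field $k$, and let $X\subset\AA^m_\cO$. For a perfect extension $F$ of $k$, let $\cO_F$ be the corresponding unramified extension of $\cO$. Let $Y_n(F)$ be the image of $X(\cO_F)$ modulo $\pi^{n+1}$. In section \ref{assi} we attach a virtual motive $\chi_c$ to definable sets in any characteristic, and we put
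$$P_{{\rm ar},X/\cO}(T)=\sum_{n\ge0}\chi_c(Y_n)T^n .$$

\begin{itheorem}\label{local}
Let $m,d,B,\Delta$ be as above. Assume that the characteristic of $\cO$ is zero or greater than $B$, and that $X\subset\AA^m_\cO$ is defined by polynomials of degree at most $d$.
\begin{enumerate}
\item The $Y_n$ are definable, and $\Delta(T)\sum_n[Y_n]T^n$ is a polynomial over the Grothendieck ring $K_0(\Def_k)[\LL^{-1}]$ of definable sets. Hence $\Delta(T)P_{{\rm ar},X/\cO}(T)$ is a polynomial.
\item Let $k=\FF_q$, of characteristic $p$. The series $\sum_n\card Y_n(k)\,T^n$ is rational. It equals $\TrF_q\,P_{{\rm ar},X/\cO}(T)$ if $p>B$. For $p\le B$ the equality holds once $q$ exceeds a bound depending only on $m$, $d$ and $\ord p$.
\end{enumerate}
\end{itheorem}

In characteristic zero, (1) places no condition on the residue characteristic or on the ramification. In characteristic $p$ the theorem gives an explicit range in which Serre series over $\FF_q[[t]]$ are rational and motivic, for arbitrary coefficients in $\FF_q[[t]]$.

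\subsection{}
The best possible statement would allow no exception at all. That statement is false: for some $X$, no series of virtual motives specializes to $P_q(T)$ for every $q$. Moreover $B$ and $q_0$ must grow at least exponentially with $m$ (Proposition \ref{sharp}).

Three questions are left open. We do not know whether a simply exponential $B$ suffices, nor whether the bound in Theorem \ref{local} (2) can be made independent of $\ord p$. We also do not prove rationality over $\FF_q[[t]]$ for every $p$. By \ref{igusa}, this would include the rationality of Igusa's series in positive characteristic, which is recorded as open in \cite{Ng}.

\subsection{}
The closest earlier results are the following. Meuser \cite{Me} and Pas \cite{Pa2} studied $p$-adic integrals in a tower of unramified extensions. Cluckers and Loeser \cite{CL2} made this motivic for each fixed $p$ and ramification index. Their coefficients are classes of definable sets, with $\LL$ and all the $1-\LL^{-i}$ inverted. Cluckers and Halupczok \cite{CH} treat integrals uniformly over all $p$-adic fields, so we claim no novelty for the existence of a common denominator for the numerical series in characteristic zero. These works do not produce motives at the bad primes or over $\Spec\ZZ$.

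In positive characteristic, the results of \cite{Pa1,DL,CL1} hold for $p$ large, with no stated bound. Brown \cite{Br} bounded the primes in the Ax--Kochen principle by a tower of exponentials. Resolution of singularities in large characteristic is the subject of the recent report \cite{PS}. We use neither resolution nor quantifier elimination for valued fields.

Our main tool is a cylindrical decomposition in the manner of Collins \cite{Col}, built from families of polynomials closed under derivation. The use of such families goes back to Thom's lemma and, for $p$-adic fields, to Cohen \cite{Co} and to Scowcroft and van den Dries \cite{SD}. We eliminate each variable by means of a Chow form, so that degrees are only squared at each step. The construction of $\chi_c$ adapts that of \cite{DL}, which rests on Galois stratifications \cite{FS}. A relative version in characteristic zero is due to Nicaise \cite{Ni}.

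\subsection{}
Section \ref{prel} collects the results we quote. Section \ref{cyl} constructs the decomposition, and section \ref{assi} the morphism $\chi_c$. Rationality is proved in section \ref{rat}. Section \ref{spec} proves the specialization statements and glues the local series. Section \ref{ex} gives examples which limit further improvement.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{prel}

\subsection{}
Let $A$ be a ring. A \emph{definable set} $Z$ over $A$ is a family of subsets $Z(F)\subset F^r$, indexed by the perfect fields $F$ over $A$, given by one formula in the language of rings with coefficients in $A$. The ring $K_0(\Def_A)$ is generated by the classes $[Z]$, taken up to definable bijection, with sum and product given by disjoint union and cartesian product. For $k$ finite, counting $k$-points is a ring morphism $K_0(\Def_k)[\LL^{-1}]\to\QQ$.

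\subsection{}\label{digits}
Let $\cO$, $\pi$, $k$ be as in the introduction, with $\ord\pi=1$. In equal characteristic we fix an identification $\cO=k[[\pi]]$ and put $\cO_F=F[[\pi]]$. In mixed characteristic we put $\cO_F=\cO\otimes_{W(k)}W(F)$. The expansion $\sum[a_i]\pi^i$ in multiplicative representatives identifies $\cO_F/\pi^l$ with $F^l$. We call the $a_i$ \emph{digits}.

The ring operations on $F^l$ are definable over $k$. In mixed characteristic this follows from $[a][b]=[ab]$ and the identity
$$[a]+[b]=[a+b]+\sum_{i\ge1}\bigl[s_i(a^{1/p^i},b^{1/p^i})\bigr]p^i,$$
where the $s_i$ are universal polynomials. The resulting formulas depend only on $p$ and $l$, with the first $l$ digits of $p$ as parameters. Consequently a change of uniformizer, or of the affine embedding of $X$, changes $Y_n$ by a definable bijection.

Let $X$ be given by $f_1=\dots=f_s=0$. For $M>n$, let $Y_{n,M}(F)$ be the image modulo $\pi^{n+1}$ of the set of solutions modulo $\pi^M$. This is a definable set. By Greenberg's theorem \cite{Gr}, for fixed $n$ and $F$ we have $Y_{n,M}(F)=Y_n(F)$ for all large $M$.

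\subsection{}
We use four facts on pseudo-finite fields; see \cite{Ax,Ki,CDM,FJ}.
\begin{enumerate}
\item[(F1)] A sentence true in all pseudo-finite fields is true in all sufficiently large finite fields.
\item[(F2)] In pseudo-finite fields, every formula in variables $z$ is equivalent to a boolean combination of formulas $\exists t\;g(z,t)=0$, with $g\in\ZZ[z,t]$ and $t$ a single variable.
\item[(F3)] An element of a pseudo-finite field which is definable over a subfield is algebraic over it.
\item[(F4)] Let $E'/E$ be a finite Galois extension. Each element of its Galois group is induced by a topological generator of the absolute Galois group of some pseudo-finite field containing $E$.
\end{enumerate}
For $k=\FF_q$, let $k^*$ be a nonprincipal ultraproduct of the extensions of $k$ of prime degree. It is pseudo-finite, and $k$ is algebraically closed in it.

\subsection{}\label{mot}
Let $A$ be a perfect field or a ring $\ZZ[1/N]$. Let $\cM(A)$ be the Grothendieck ring of constructible Beilinson motives over $\Spec A$ \cite[\S\S14--15]{CD1}, tensored with $\QQ$. For $f:U\to\Spec A$ separated of finite type, put $M_c(U)=f_!\mathbf 1$, with class $[U]$. These classes span a $\QQ$-subalgebra $K_0^v(A)_\QQ$. The class $\LL$ is invertible in $\cM(A)$. Over a perfect field, $\cM(A)$ is the rational Grothendieck ring of Chow motives \cite{Bo1,Bo2}.

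Besides base change and the K\"unneth formula, we use the following properties \cite{CD1,CD2}.
\begin{enumerate}
\item[(M1)] For a closed immersion $i$ with open complement $j$, every class $\xi$ equals $j_!j^*\xi+i_*i^*\xi$. In particular $[U]$ is additive.
\item[(M2)] $M_c$ is invariant under finite universal homeomorphisms. For an \'etale Galois cover $W\to W/H$, we have $M_c(W/H)=M_c(W)^H$.
\item[(M3)] $\cM(\QQ)=\varinjlim_N\cM(\ZZ[1/N])$.
\item[(M4)] For $A\to\FF_q$, the $\ell$-adic realization gives a ring morphism $\TrF_q$ on $\cM(A)$, with $\TrF_q[U]=\card U(\FF_q)$.
\end{enumerate}

\subsection{}
A \emph{Presburger} set or function is one definable in $(\ZZ,+,\le)$. Given integral linear forms $\ell_1,\dots,\ell_h$ on $\ZZ^r$ and an integer $C\ge1$, define $\theta(v,\delta)$, for $v\in\ZZ^r$ and $\delta\in\NN$, as follows. It consists of the remainders of $v$ modulo $C$ and of the points of $[-C(\delta+1),C(\delta+1)]$ nearest to the $\ell_j(v)$. We call such a Presburger function $\theta$ a \emph{profile}.

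\begin{lem}\label{prof}
Let $\Sigma(v,\delta)$ be a Presburger family of sets of integer vectors of norm $O(\delta+1)$. There is a profile $\theta$ such that $\Sigma(v,\delta)$ depends only on $\delta$ and $\theta(v,\delta)$.
\end{lem}

\begin{proof}
By Presburger's elimination theorem, the condition $\sigma\in\Sigma(v,\delta)$ is a boolean combination of congruences and of inequalities $\ell_j(v)\ge\ell_j'(\sigma,\delta)$, with $\ell'_j$ affine. Take for $C$ a multiple of all the moduli such that $|\ell'_j(\sigma,\delta)|<C(\delta+1)$ for $\sigma$ in the given range.
\end{proof}

\begin{lem}\label{sum}
Let $\Gamma$ be a Presburger set of tuples $(w,n,\rho,u)$ in $\ZZ^h\times\NN\times\ZZ\times\ZZ^r$, with finitely many elements for each $(w,n)$. There is a product $\Delta(T)$ of factors $1-\LL^aT^b$, $b\ge1$, such that for each fixed $w$ the series
$$\Delta(T)\sum_{(w,n,\rho,u)\in\Gamma}\LL^\rho T^n$$
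is a polynomial over $\ZZ[\LL^{\pm1}]$ of degree $O(1+|w|)$.
\end{lem}

\begin{proof}
After splitting into orthants we may assume $w\in\NN^h$. By \cite{GS,ES}, $\Gamma$ is a finite disjoint union of sets $e_0+\NN e_1+\dots+\NN e_l$ with $e_1,\dots,e_l$ linearly independent. For $i\ge1$ the $(w,n)$-component of $e_i$ is nonnegative, and it is nonzero by the finiteness assumption. Once $w$ is fixed, the multiplicity of each $e_i$ with nonzero $w$-component is at most $|w|$. Each other $e_i$ contributes a factor $(1-\LL^aT^b)^{-1}$ with $b\ge1$.
\end{proof}

\section{Cylindrical decompositions}\label{cyl}

\subsection{Thom families}\label{setup}
Let $L$ be a henselian valued field of any rank, with valuation ring $V$ and maximal ideal $\fm$. Fix a nonzero $\pi\in\fm$ and integers $M\ge1$, $\delta\ge0$.

A \emph{code of type $(M,\delta)$} on a finite set $\cP$ is a pair
$$\mu\in\{0,\dots,M\}^\cP,\qquad\beta\in(V/\pi^\delta\fm)^\cP,$$
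such that $\beta_P$ is invertible whenever $\mu_P<M$. A family $(a_P)$ in $L$ \emph{has} this code if each $\pi^{-\mu_P}a_P$ lies in $V$ and reduces to $\beta_P$. A family has at most one code. When $V=\cO_F$, every family in $V$ has one, with $\mu_P=\min(\ord a_P,M)$.

Let $D\ge1$ be such that $1,\dots,D$ all divide $\pi^\delta$ in $V$. A \emph{Thom family} is a finite indexed family $\cP$ of polynomials in $V[y]$ of degree at most $D$, which contains $y$ and $y^D$, and contains with each $P$ its derivative $P'$. Fix a code on $\cP$ and lifts $b_P\in V$ of the $\beta_P$. For an algebraically closed valued extension $\Omega$ of $L$, put
$$g_P=\pi^{-\delta}(\pi^{-\mu_P}P-b_P),\qquad
S(\Omega)=\{y\in\Omega\mid g_P(y)\in\fm_\Omega\text{ for all }P\}.$$
Put also $r_P=\delta+\mu_P-\mu_{P'}$ and $r(\mu)=\max_Pr_P$. Call $P$ \emph{leading} if $r_P=r(\mu)$ and $\mu_{P'}<M$.

\begin{lem}\label{thom}
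Assume $S(\Omega)\ne\emptyset$. There is $a\in V$ such that
$$S(\Omega)=a+\pi^{r(\mu)}\fm_\Omega .$$
Each $g_P(a+\pi^{r(\mu)}h)$ lies in $V[h]$ and has constant term in $\fm$. Leading polynomials exist, and for them the coefficient of $h$ is a unit.
\end{lem}

\begin{proof}
Say that $(a,r)$ is adapted to $P$ if $g_P(a+\pi^rh)$ lies in $V[h]$ and has constant term in $\fm$. This property persists when $a$ is moved within $a+\pi^r\fm$ and when $r$ is increased. We construct pairs with $a\in V$, $r\ge\delta$ and $S(\Omega)\subset a+\pi^r\fm_\Omega$, adapted to more and more members of $\cP$.

Start with $a=\pi^{\mu_y}b_y$ and $r=\mu_y+\delta$. This pair is adapted to $y$. Since $S(\Omega)\neq\emptyset$, it is adapted to the constant members, and $\mu_{y'}=0$, so that $r=r_y$. For constant $P$ we have $\mu_{P'}=M$, whence $r_P\le\delta$.

Treat the other members by increasing degree. When we reach $P$, the pair is adapted to $P'$. Integrate the identity $P'=\pi^{\mu_{P'}}(b_{P'}+\pi^\delta g_{P'})$, using that $1,\dots,D$ divide $\pi^\delta$. This gives
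\begin{equation}\label{taylor}
g_P(a+\pi^rh)=g_P(a)+\pi^{r-r_P}\varphi(h),
\end{equation}
with $\varphi\in hV[h]$ and $\varphi'(0)\equiv b_{P'}\bmod\fm$.

If $r\ge r_P$, evaluation at a point of $S(\Omega)$ shows that $g_P(a)\in\fm$. The pair is then adapted to $P$.

If $r<r_P$, then $\mu_{P'}<\mu_P\le M$, so $\varphi'(0)$ is a unit. Evaluation at a point of $S(\Omega)$ shows that $\pi^{r_P-r}g_P(a)\in\fm$. By Hensel's lemma we may move $a$ within $a+\pi^r\fm$ so that $g_P(a)=0$. Since $\varphi(h)/h$ takes unit values on $\fm_\Omega$, formula (\ref{taylor}) now shows that $S(\Omega)\subset a+\pi^{r_P}\fm_\Omega$ and that $(a,r_P)$ is adapted to $P$. Replace $r$ by $r_P$.

At the end $r=r(\mu)$, and the pair is adapted to every $P$, so the ball equals $S(\Omega)$. The last member which increased $r$ is leading; if there is none, $y$ is leading. The final assertion follows from (\ref{taylor}).
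\end{proof}

Thus $S(\Omega)$ is nonempty if and only if it meets $V$. In that case we say that the code is \emph{realized}. For $P$ leading, $g_P$ is then injective on $S(\Omega)$, has nonzero derivative there, and maps $S(\Omega)\cap V$ onto $\fm$.

\subsection{Elimination of one variable}\label{elim}
Take variables $t,t'$, $u=(u_P)$ and $u'=(u'_P)$. Form the resultant in $y$, with both formal degrees equal to $D$:
$$\Res\Bigl(t+\sum u_PP,\;t'+\sum u'_PP\Bigr)=\sum_\omega Q_\omega\,\omega .$$
Here $\omega$ runs over the monomials of degree $D$ in $(t,u)$ and of degree $D$ in $(t',u')$. Give $u_P$ and $u'_P$ the weight $\mu_P$, and $t,t'$ the weight $0$. The weight $\langle\omega,\mu\rangle$ of $\omega$ lies between $0$ and $2DM$.

Put $M^-=2DM$ and $\delta^-=2D\delta$. Assume that $(Q_\omega)$ has a code $(\mu^-,\beta^-)$ of type $(M^-,\delta^-)$. Define
$$\tau=\min_\omega\bigl(\mu^-_\omega-\langle\omega,\mu\rangle\bigr),\qquad
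\lambda_\omega=\mu^-_\omega-\langle\omega,\mu\rangle-\tau,$$
and consider the following polynomials over $V$:
\begin{gather*}
R=\sum_\omega\pi^{\lambda_\omega}\bigl(\pi^{-\mu^-_\omega}Q_\omega\bigr)\,\omega,\\
\Phi(t,u,t',u')=R(\pi^\delta t-u\cdot b,\;u,\;\pi^\delta t'-u'\cdot b,\;u').
\end{gather*}
We write $\cont$ for the ideal generated by the coefficients of a polynomial.

\begin{lem}\label{chow}
The code $(\mu,\beta)$ is realized if and only if
\begin{equation}\label{crit}
\cont\Phi(0,u,0,u')\subset\fm\cdot\cont\Phi .
\end{equation}
This inclusion may be tested modulo $\pi^{\delta^-}\fm$. Hence it depends only on $\beta$, $\beta^-$ and the integers $\min(\lambda_\omega,\delta^-+1)$.
\end{lem}

\begin{proof}
For $\omega_0=(t\,u'_{y^D})^D$ we have $Q_{\omega_0}=\pm1$. So $\mu^-_{\omega_0}=0$, and the term of $\omega_0$ in the minimum defining $\tau$ is at most $0$. A term with $\mu^-_\omega=M^-$ is at least $0$. The minimum is therefore attained at some $\omega$ with $\mu^-_\omega<M^-$, and $\cont R=V$. By homogeneity,
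$$\pi^{\delta^-}R=\Phi(t+u\cdot b,\;\pi^\delta u,\;t'+u'\cdot b,\;\pi^\delta u').$$
Thus $\pi^{\delta^-}\in\cont\Phi$, so (\ref{crit}) may be tested modulo $\pi^{\delta^-}\fm$.

Put $G=\sum u_Pg_P$ and $\tilde G=\sum u'_Pg_P$. Up to a power of $\pi$, the polynomial $\Phi$ is $\Res(t+G,t'+\tilde G)$. It is invariant under adding a multiple of $(t',u')$ to $(t,u)$. Divide $\Phi$ by a generator of its content and reduce modulo $\fm$. The result is nonzero and has the same invariance, so it does not vanish identically on $t=0$. Hence $\cont\Phi=\cont\Phi(0,u,t',u')$.

Let $\Omega$ be an algebraic closure of $L(u)$, with an extension of the Gauss valuation, written multiplicatively. As $y^D\in\cP$, the polynomial $G$ has degree $D$. Let $\alpha_1,\dots,\alpha_D\in\Omega$ be its roots. Up to a factor in $\Omega^\times$,
$$\Phi(0,u,t',u')=\prod_j\Bigl(t'+\sum_Pu'_Pg_P(\alpha_j)\Bigr).$$
The $j$-th factor has Gauss norm $\max(1,\max_P|g_P(\alpha_j)|)$. This becomes $\max_P|g_P(\alpha_j)|$ when we set $t'=0$. Gauss norms are multiplicative, so (\ref{crit}) holds if and only if some $\alpha_j$ lies in $S(\Omega)$.

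If some $\alpha_j$ lies in $S(\Omega)$, the code is realized. Conversely, assume it is realized. By Lemma \ref{thom}, $G(a+\pi^{r(\mu)}h)$ has integral coefficients, constant term in $\fm_\Omega$, and a unit as coefficient of $h$. So it has a root in $\fm_\Omega$.
\end{proof}

\subsection{The universal tower}\label{tower}
Fix $m$ and $d$. We use variables $x_1,\dots,x_{2m}$, and write $y_j=x_{m+j}$. Let $s=\binom{m+d}{m}$. Let $f_1,\dots,f_s$ be polynomials of degree $d$ in $y_1,\dots,y_m$ with indeterminate coefficients $c$. Over a principal ideal domain, any set of polynomials of degree at most $d$ spans a free module of rank at most $s$. So every $X$ in our theorems is obtained by specializing $c$.

Put $D_i=d^{\,2^{2m-i}}$. We define finite sets $\cP_i\subset\ZZ[c][x_1,\dots,x_i]$ by descending induction. For $i=2m$, start with the $f_j$ and the $y_j-x_j$. For $i<2m$, start with the $Q_\omega$ formed from $\cP_{i+1}$, for the variable $x_{i+1}$ and $D=D_{i+1}$. In both cases, if $i\ge1$, add $x_i$ and $x_i^{D_i}$ and close under $\partial/\partial x_i$.

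For $i\ge1$, the members of $\cP_i$ have total degree at most $D_i$ in $x_1,\dots,x_i$. Indeed, by induction the coefficient of $x_{i+1}^j$ in a member of $\cP_{i+1}$ has degree at most $D_{i+1}-j$, and the resultant is isobaric of weight $D_{i+1}^2=D_i$.

Let $V,\pi,M,\delta$ be as in \ref{setup}, with $1,\dots,D_1$ dividing $\pi^\delta$, and specialize $c$ in $V$. Put
$$(M_i,\delta_i)=(M,\delta)\cdot\prod_{j=i+1}^{2m}2D_j .$$
From now on a \emph{code} is a sequence $(\mu^i,\beta^i)_{0\le i\le2m}$ of codes of type $(M_i,\delta_i)$ on $\cP_i$. We refer to $i$ as the level. The code of a point of $V^i$, in levels at most $i$, is the code of the values of the polynomials at that point. Write $r_i(\mu)=r(\mu^i)$.

The \emph{shape} of $\mu$ records which entries $\mu^i_P$ equal $M_i$. It also records, for each $i\ge1$, the integers $\min(\lambda_\omega,\delta_{i-1}+1)$ formed from $\mu^i$ and $\mu^{i-1}$. It is a Presburger function of $(M,\delta,\mu)$, of norm $O(\delta+1)$.

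Call $\cO$ \emph{admissible} if its characteristic is zero or greater than $D_1$. For $V=\cO_F$ we then take $\delta=\max_{1\le j\le D_1}\ord j$. Thus $\delta=0$ unless $\cO$ has mixed characteristic $(0,p)$ with $p\le D_1$.

\begin{prop}\label{cells}
\begin{enumerate}
\item Fix a code and $i\ge1$. Let $x\in V^{i-1}$ have this code in levels less than $i$. The set of $x_i\in V$ such that $(x,x_i)$ has it in level $i$ is either empty or of the form $a+\pi^{r_i(\mu)}\fm$. Which case occurs does not depend on $x$.
\item Let $\cO$ be admissible. For each shape $\sigma$ there is a definable set $W_\sigma$ over $k$ with the following property. Suppose that $\mu$ has shape $\sigma$ and that $(\mu^0,\beta^0)$ is the code of $(Q(c))_{Q\in\cP_0}$. Then $(\mu,\beta)$ is the code of a point of $\cO_F^{2m}$ if and only if $\beta\in W_\sigma(F)$.
\item If $\delta=0$, the formula defining $W_\sigma$ depends only on $m,d,\sigma$. If $\delta>0$, it depends only on $m,d,\sigma,\delta,p$, and has digits of $p$ as parameters.
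\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is Lemmas \ref{thom} and \ref{chow}. Define $W_\sigma$ by two conditions. First, $\beta^i_P$ is invertible unless $\sigma$ records that $\mu^i_P=M_i$. Second, for each $i\ge1$, the inclusion (\ref{crit}) holds in $\cO_F/\pi^{\delta_{i-1}+1}$ for some lift $b$ of $\beta^i$, with $R=\sum\pi^{\lambda_\omega}\beta^{i-1}_{Q_\omega}\omega$. Then (2) follows from Lemma \ref{chow} by induction on the level, and (3) follows from \ref{digits}.
\end{proof}

\section{Virtual motives of definable sets}\label{assi}

\subsection{Presentations}
Let $A$ be as in \ref{mot}, and let $Z\subset\AA^r$ be definable over $A$. A \emph{presentation} of $Z$ is a finite family of separated quasi-finite morphisms $U_i\to\AA^r_A$, with rational numbers $a_i$, such that
$$\mathbf 1_{Z(F)}(z)=\sum_ia_i\card U_{i,z}(F)$$
for all pseudo-finite fields $F$ over $A$ and all $z\in F^r$.

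\begin{prop}\label{chi}
Every definable set has a presentation. The formula $\chi_c(Z)=\sum a_i[U_i]$ defines a ring morphism $K_0(\Def_A)\to K_0^v(A)_\QQ$, compatible with base change. If $A=k=\FF_q$, then
\begin{equation}\label{trace}
\TrF_q\,\chi_c(Z)=\card\bigl(Z(k^*)\cap k^r\bigr).
\end{equation}
\end{prop}

\begin{proof}
The functions $\sum a_i\card U_{i,z}(F)$ form a ring, by fibre products. By (F2), it suffices to present a set $\exists t\;g(z,t)=0$. The locus where $g(z,\cdot)$ vanishes identically is closed. On its complement the scheme $g=0$ is quasi-finite. If $\nu(z)$ is the number of rational points in its fibre, the indicator function there is $1-\prod_{j=1}^{\deg g}(1-\nu(z)/j)$.

Next we show independence of the presentation. Suppose that $\sum a_i\card U_{i,z}(F)$ vanishes identically, for schemes $U_i$ over a locally closed subscheme $S$ of $\AA^r_A$. We must show that $\sum a_i[U_i]=0$. By (M1) and noetherian induction, we may take $S$ integral and shrink it. By (M2), we may then assume that $S$ is normal and that the $U_i$ are finite \'etale, split by a connected Galois cover $W$ with group $G$.

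Apply (F4) at the generic point of $S$. It shows that the permutation characters $\psi_i$ of the $U_i$ satisfy $\sum a_i\psi_i=0$. The class of $(M_c(W)\otimes E)^G$ is additive in the rational representation $E$ of $G$, so it depends linearly on the character of $E$. For $E=\QQ[G/H]$ it is $[W/H]$, by (M2). Hence $\sum a_i[U_i]=0$.

Compatibility with disjoint unions, products and base change is now clear. Let $\Gamma$ be the graph of a definable bijection $Z\to Z'$. By (F3) and compactness, the points of $\Gamma$ over pseudo-finite fields lie in a finite disjoint union of locally closed subschemes which are quasi-finite over $\AA^r_A$. Restrict a presentation of $\Gamma$ to these subschemes. The result still presents $\Gamma$, and after projection it presents $Z$. So $\chi_c(Z)=\chi_c(\Gamma)$, and likewise for $Z'$.

Finally, $U_{i,z}(k^*)=U_{i,z}(k)$ for $z\in k^r$. Summing over $z$ and using (M4) gives (\ref{trace}).
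\end{proof}

\subsection{Comparison with the construction of Denef and Loeser}\label{comp}
In \cite[\S3]{DL}, a formula over $\QQ$ is replaced by Galois covers $W$, each with a central function $\sum a_H{\rm Ind}_H^G1$. Such a cover contributes $\sum a_H[W/H]$; see the proof of Proposition 3.1.3 there. The schemes $W/H$ and the numbers $a_H$ form a presentation. So for $A=\QQ$ our $\chi_c$ becomes theirs when the coefficients of motives are extended to $\bar\QQ$. In particular $P_{{\rm ar},X/\QQ[[t]]}(T)$ gives the series of \cite[9.2]{DL}.

\section{Uniform rationality}\label{rat}

\subsection{Decomposition of the sets of truncations}
Let $\cO$ be admissible, and let $X$ correspond to a value of $c$ in $\cO$. Put
$$J=\{Q\in\cP_0\mid Q(c)=0\},\qquad\gamma=\max_{Q\in\cP_0\setminus J}\ord Q(c).$$
We always take $M>\max(n+1,\gamma)$. The code in level $0$ then has $\mu^0_Q=M_0$ for $Q\in J$, and $\mu^0_Q=\ord Q(c)$ otherwise. Its part $\beta^0$ does not depend on $M$.

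For $v=(n,M,\mu^0,\dots,\mu^m)$, let $\Sigma(v,\delta)$ be the set of shapes of the extensions $(\mu^0,\dots,\mu^{2m})$ which satisfy
$$\mu^{2m}_{f_j}=M\quad\text{and}\quad\mu^{2m}_{y_j-x_j}>n\quad\text{for all }j .$$
This is a Presburger family depending only on $m$ and $d$. Take the union of the $W_\sigma$ for $\sigma\in\Sigma(v,\delta)$, fix $\beta^0$ as above, and project to the coordinates $(\beta^1,\dots,\beta^m)$. Call the resulting definable set $Z_v$.

By Proposition \ref{cells}, a point $x\in\cO_F^m$ with code $(\mu,\beta)$ reduces into $Y_{n,M}(F)$ if and only if $(\beta^1,\dots,\beta^m)\in Z_v(F)$. Moreover, every element of $Z_v(F)$ arises from such a point.

\begin{lem}\label{vol}
In $K_0(\Def_k)[\LL^{-1}]$ we have the finite sum
$$[Y_{n,M}]=\sum_{\mu^1,\dots,\mu^m}[Z_v]\,\LL^{mn-r_1(\mu)-\dots-r_m(\mu)} .$$
\end{lem}

\begin{proof}
Choose $l>M_0+\delta_0$, so that the code of $x$ depends only on $x$ modulo $\pi^l$. The inverse image of $Y_{n,M}$ in $(\cO_F/\pi^l)^m$ has class $[Y_{n,M}]\LL^{m(l-n-1)}$. Partition it according to $\mu^1,\dots,\mu^m$. On one part, send $x$ to $(\beta^1,\dots,\beta^m)$ together with the digits of each $x_i$ in positions $r_i+1,\dots,l-1$. By Proposition \ref{cells} (1) these digits are free, while the lower digits of $x_i$ are determined by the code and by $x_1,\dots,x_{i-1}$. We obtain a definable bijection onto $Z_v\times\AA^{\sum(l-1-r_i)}$.
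\end{proof}

\begin{lem}\label{green}
There is an integer $C_1\ge2$, depending only on $m$ and $d$, such that $Y_n(F)=Y_{n,M}(F)$ for all $F$ and all $M\ge C_1(n+\gamma+\delta+1)$. In particular $Y_n$ is definable.
\end{lem}

\begin{proof}
Define $\Sigma'$ and $Z'_v$ like $\Sigma$ and $Z_v$, but with the condition $\mu^{2m}_{f_j}\ge M-1$. They describe $Y_{n,M-1}$ in the same way. Fix $F$. The equality
\begin{equation}\label{stab}
Y_{n,M-1}(F)=Y_{n,M}(F)
\end{equation}
holds if and only if $Z'_v(F)=Z_v(F)$ for all $\mu^1,\dots,\mu^m$.

By Lemma \ref{prof}, the sets $Z_v$ and $Z'_v$ depend on $v$ only through a profile $\theta(v,\delta)$. Apply that lemma again, to the set of values taken by $\theta(v,\delta)$ as $\mu^1,\dots,\mu^m$ vary. We find that the truth of (\ref{stab}) depends on $(n,M,\mu^0)$ only through a second profile. Both profiles depend only on $m$ and $d$.

Substitute the value of $\mu^0$. Each linear form of the second profile becomes $aM+a'n+a''$, with $a,a'$ bounded integers and $a''=O(\gamma)$. If $a=0$, it is independent of $M$. If $a\ne0$, it stays on one side of the truncation interval for $M\ge C_1(n+\gamma+\delta+1)$, provided $C_1$ is large enough. In this range the truth of (\ref{stab}) is therefore periodic in $M$. By Greenberg's theorem, both sides of (\ref{stab}) equal $Y_n(F)$ for large $M$. So (\ref{stab}) holds throughout the range, and the lemma follows.
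\end{proof}

\subsection{The common denominator}
The next statement contains Theorem \ref{local} (1), since $D_1<B$.

\begin{theorem}\label{formula}
There is a product $\Delta(T)$ of factors $1-\LL^aT^b$, depending only on $m$ and $d$, such that for every admissible $\cO$ and every $X$ as above,
$$\sum_{n\ge0}[Y_n]T^n=\sum_\theta[Z_\theta]\,\Psi_\theta(T).$$
Here the sum is finite, the $Z_\theta$ are definable over $k$, and each $\Delta(T)\Psi_\theta(T)$ is a polynomial over $\ZZ[\LL^{\pm1}]$ of degree $O_{m,d}(1+\gamma+\delta)$.

If $\gamma=\delta=0$, the series $\Psi_\theta$ depend only on $m,d,J$. So do the formulas defining the $Z_\theta$, which have the residues of the $Q(c)$ as their only parameters.
\end{theorem}

\begin{proof}
Take $M=C_1(n+\gamma+\delta+1)$ and combine Lemmas \ref{vol} and \ref{green}. Group the terms according to the value $\theta$ of a profile which determines $\Sigma(v,\delta)$. For our fixed $\delta$ there are finitely many values. Let $Z_\theta$ be the corresponding set $Z_v$, and put
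$$\Psi_\theta(T)=\sum_{\substack{n,\mu^1,\dots,\mu^m\\ \theta(v,\delta)=\theta}}\LL^{mn-r_1(\mu)-\dots-r_m(\mu)}\,T^n .$$
For each of the finitely many possible $J$, this is a sum as in Lemma \ref{sum}, with parameter $w=(\theta,\delta,\gamma,(\ord Q(c))_{Q\notin J})$. The Presburger set involved depends only on $m,d,J$. Let $\Delta$ be the product over $J$ of the resulting denominators. The last assertion follows from Proposition \ref{cells} (3).
\end{proof}

\section{The motivic series specializes to the Serre series}\label{spec}

\subsection{Large residue fields}
Let $\cO$ be admissible, with $k=\FF_q$. Counting $k$-points in Theorem \ref{formula} shows that the Serre series is rational. By (\ref{trace}), it equals $\TrF_q\,P_{{\rm ar},X/\cO}(T)$ provided that
\begin{equation}\label{desc}
Y_n(k^*)\cap k^{m(n+1)}=Y_n(k)\qquad\text{for all }n .
\end{equation}
The inclusion of the right side in the left is clear. The next two propositions therefore complete the proof of Theorem \ref{local}. Note that $\delta\le(\ord p)\log_2D_1$ in mixed characteristic.

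\begin{prop}\label{largeq}
Equality (\ref{desc}) holds if $q$ exceeds a bound depending only on $m$, $d$ and $\delta$.
\end{prop}

\begin{proof}
The code of a point of $\cO^m$ has its digits in $k$. So it suffices to show that $Z_v(k^*)$ and $Z_v(k)$ have the same points with coordinates in $k$.

For given $m,d,\delta$ there are finitely many shapes, and $p\le D_1$ if $\delta>0$. By Proposition \ref{cells} (3), the $Z_v$ are thus defined by formulas from a finite list, with parameters in $k$. Treat the parameters as variables. By (F2) and (F1), each of these formulas is equivalent to a boolean combination of conditions $\exists t\;g(z,t)=0$, both in pseudo-finite fields and in large finite fields. For $z$ with coordinates in $k$, such a condition holds in $k$ if and only if it holds in $k^*$.
\end{proof}

\subsection{Large residue characteristic}
We use the estimate of Cafure and Matera \cite[Theorem 5.2]{CM}. It implies that an absolutely irreducible hypersurface of degree at most $\Lambda$ in $\AA^{m+1}_{\FF_q}$ has at least
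$$q^m-\Lambda^2q^{m-1/2}-5\Lambda^{13/3}q^{m-1}$$
rational points. By B\'ezout's inequality, at most $\Lambda^2q^{m-1}$ of them lie on a given hypersurface of degree at most $\Lambda$ which does not contain it. So some rational point lies off the second hypersurface if $q>9\Lambda^{13/3}$.

We shall take $\Lambda=D_{m+1}^m=d^{\,m2^{m-1}}$. Since $m\le2^{m-1}$, we have $B\ge d^{11/3}\Lambda^{13/3}>9\Lambda^{13/3}$.

\begin{prop}\label{largep}
Equality (\ref{desc}) holds if $p>B$.
\end{prop}

\begin{proof}
Here $\delta=0$. Let $K$ be the fraction field of $\cO$. Let $x\in\cO^m$ and $y^0\in X(\cO_{k^*})$ be congruent modulo $\pi^{n+1}$. Take $M$ as in Lemma \ref{green}, and let $(\mu,\beta)$ be the code of $(x,y^0)$. For $P$ in $\cP=\cP_{m+1}\sqcup\dots\sqcup\cP_{2m}$, put
$$h_P(y)=\pi^{-\mu_P}P(c,x,y)\in K[y_1,\dots,y_m].$$
These polynomials have degree at most $D_{m+1}$.

It suffices to find $y\in\bar K^m$ with $h_P(y)\in\cO$ for all $P$. Indeed, $\cP$ contains the $y_j$, the $f_j$ and the $y_j-x_j$. So such a $y$ lies in $\cO^m$, and it shows that $x$ reduces into $Y_{n,M}(k)=Y_n(k)$.

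For $1\le j\le m$, choose a leading $P_j\in\cP_{m+j}$, and put $z_j=h_{P_j}\in K[y_1,\dots,y_j]$.

\emph{Step 1: a generic point.} Let $F$ be the perfect closure of $k^*((t_1))\cdots((t_m))$. The field $k$ is algebraically closed in $F$. Give $F$ its natural henselian valuation of rank $m$, and let $V\subset\cO_F$ be the inverse image of the valuation ring. Then $V$ is a henselian valuation ring dominating $\cO_{k^*}$, with residue field $k^*$.

Apply Proposition \ref{cells} (1) and Lemma \ref{thom} over $V$, one coordinate at a time. We obtain $y^1\in V^m$ such that $(x,y^1)$ has code $(\mu,\beta)$ over $V$ and $z_j(y^1)=[\beta_{P_j}]+[t_j]$. Now view $y^1$ over the discrete valuation ring $\cO_F$. Its code has the same $\mu$, because units of $V$ are units of $\cO_F$. The residues $\bar z_j\in F$ of the $z_j(y^1)$ are algebraically independent over $k$.

\emph{Step 2: a component of multiplicity one.} Let $\Omega$ be an algebraic closure of the fraction field of $\cO_F$, with the extension of the discrete valuation. Apply Lemma \ref{thom} over $\cO_F$, one coordinate at a time. It shows that $(\partial z_j/\partial y_j)(y^1)\ne0$. It also shows that $y^1$ is the only $y\in\Omega^m$ satisfying
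\begin{equation}\label{uniq}
z(y)=z(y^1),\qquad h_P(y)-h_P(y^1)\in\fm_\Omega\quad\text{for all }P .
\end{equation}
Hence $K(y)/K(z)$ is finite and separable. Evaluation at $y^1$ embeds $K(y)$ in $\Omega$, and induces the Gauss valuation on $K(z)$.

Let $y^1,\dots,y^\nu$ be the conjugates of $y^1$ over $K(z)$. With new variables $w$ and $u=(u_P)$, put
$$H(z,w,u)=a(z)\prod_{i=1}^\nu\bigl(w-u\cdot h(y^i)\bigr).$$
Here $a(z)\in K(z)$ is chosen so that $H$ is a primitive polynomial in $(w,u)$ over the factorial ring $\cO[z]$. The factors are distinct and conjugate, so $H$ is irreducible. It defines the closure of the image of
\begin{equation}\label{param}
(y,u)\longmapsto(z(y),\,u\cdot h(y),\,u).
\end{equation}
By B\'ezout's inequality over $K(u)$, the degree of $H$ in $(z,w)$ is at most $\Lambda$. In particular $\nu\le\Lambda<q$.

By Gauss's lemma, the reduction $\bar H(\bar z,w,u)$ is a nonzero multiple of the product of the reductions of the $\nu$ linear forms, each rescaled to be primitive. The first reduction is $w-u\cdot\bar h$, where $\bar h$ is the residue of $h(y^1)$. No other is proportional to it. If $h(y^i)$ is integral, this follows from the uniqueness in (\ref{uniq}); otherwise the reduction does not involve $w$. So $\partial_w\bar H(\bar z,u\cdot\bar h,u)$ is a nonzero polynomial in $u$ of degree less than $q$. Choose $\bar u\in k^\cP$ at which it does not vanish.

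The point $(\bar z,\bar u\cdot\bar h)\in F^{m+1}$ has transcendence degree $m$ over $k$. It is thus the generic point of a component of the hypersurface $\bar H(z,w,\bar u)=0$. This component is absolutely irreducible, because $k$ is perfect and algebraically closed in $F$. The polynomial $\partial_w\bar H(z,w,\bar u)$ does not vanish identically on it. By the estimate above, the component has a $k$-point at which $\partial_w\bar H\ne0$.

\emph{Step 3: lifting.} By Hensel's lemma, every lift over $\cO$ of $\bar u$ and of the $z$-coordinates of this point extends to an $\cO$-point of $H=0$ at which $\partial_wH$ is a unit. These points are Zariski dense in the irreducible hypersurface $H=0$, since their projections are dense in the $(z,u)$-space. So one of them is the image under (\ref{param}) of some $(y,u)$ with $y\in\bar K^m$. As in Kronecker's parametrization, differentiate the identity $H(z(y),u\cdot h(y),u)=0$ with respect to $u_P$. This gives
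$$h_P(y)=-\partial_{u_P}H/\partial_wH\in\cO .\qedhere$$
\end{proof}

\subsection{The series over $\Spec\ZZ$}
Let $X\subset\AA^m_\ZZ$ correspond to an integral value of $c$.

\begin{theorem}\label{glue}
There is a unique series $P_{{\rm ar},X}(T)$ over $\cM(\ZZ)$ whose fibre over $\QQ$ is $P_{{\rm ar},X/\QQ[[t]]}(T)$ and whose fibre over each $\FF_p$ is $P_{{\rm ar},X/\ZZ_p}(T)$. Its coefficients lie in $K_0^v(\ZZ)_\QQ$, and $\Delta(T)P_{{\rm ar},X}(T)$ is a polynomial.
\end{theorem}

\begin{proof}
By (M3), a class with zero generic fibre vanishes over some $\ZZ[1/N]$. By (M1), it is then the sum of the direct images of finitely many of its closed fibres. This gives uniqueness.

Let $N$ be the absolute value of the product of $D_1!$ and the nonzero integers $Q(c)$, $Q\in\cP_0$. For $\cO=\QQ[[t]]$, and for $\cO=\ZZ_p$ with $p\nmid N$, we have $\gamma=\delta=0$ and the same set $J$. In all these cases Theorem \ref{formula} gives the same series $\Psi_\theta$, and its sets $Z_\theta$ come from definable sets over $\ZZ[1/N]$. Let $j$ and $i_p$ be the inclusions of $\Spec\ZZ[1/N]$ and $\Spec\FF_p$. The series
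$$\sum_\theta j_!\chi_c(Z_\theta)\,\Psi_\theta(T)+\sum_{p\mid N}i_{p*}P_{{\rm ar},X/\ZZ_p}(T)$$
has the required fibres, and its product with $\Delta(T)$ is a polynomial.

The generic fibre of a coefficient lies in $K_0^v(\QQ)_\QQ$, so it extends to an element of $K_0^v(\ZZ)_\QQ$. The difference between the coefficient and this element is a finite sum of direct images of closed fibres, each of which lies in $K_0^v(\FF_p)_\QQ$. So the coefficient lies in $K_0^v(\ZZ)_\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Assertions (1) and (2) follow from Theorem \ref{glue} and \ref{comp}. The base change of $P_{{\rm ar},X}(T)$ to $\FF_q$ is $P_{{\rm ar},X/\ZZ_q}(T)$. For $\cO=\ZZ_q$ we have $\delta\le\log_2D_1$. So (3) follows from Propositions \ref{largeq} and \ref{largep}.
\end{proof}

\begin{remark}\label{nonaff}
Let $X$ be separated and of finite type, with a finite affine open cover $(X_i)$. Define its series by inclusion and exclusion from those of the intersections of the $X_i$, which are affine. A point with values in a local ring lies in $X_i$ exactly when its reduction does. So the result is independent of the cover, and the Serre series obeys the same rule. Both theorems follow for $X$, with $m$ and $d$ chosen to suit all the intersections.
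\end{remark}

\section{Examples: the limits of the theorems}\label{ex}

\subsection{Small residue fields}
The exceptions in Theorem \ref{global} are not caused by our choice of series.

\begin{prop}\label{sharp}
Let $q$ be a power of a prime $p$, and let $m\ge2+2\log_2q$. There is $X\subset\AA^m_\ZZ$, defined by polynomials of degree at most $2$, such that $\TrF_q\,P_{{\rm ar},X}(T)\ne P_q(T)$. For this $X$, no class $\xi\in\cM(\FF_p)$ satisfies $\TrF_{p^r}\,\xi=N_{0,p^r}$ for all $r\ge1$.
\end{prop}

\begin{proof}
Let $U$ be the scheme $y(u^q-u)=1$. Computing $u^q$ by repeated squaring and multiplication embeds $U$ in $\AA^m$, with equations $f_j$ of degree at most $2$. Let $X$ be defined by the $p^2f_j(x/p)$. The points of $X(W(F))$ which reduce to the origin correspond to the points of $U(W(F))$. These exist for $F=k^*$, where $k=\FF_q$, but not for $F=k$. By (\ref{trace}), the constant term of $\TrF_q\,P_{{\rm ar},X}(T)$ exceeds $N_{0,q}$.

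Suppose that $\xi$ exists. The sequence $\TrF_{p^r}(\xi-\chi_c(Y_0))$ has the form $\sum a_i\alpha_i^r$ with all $\alpha_i\ne0$. It vanishes for large $r$ by Theorem \ref{global}, hence for all $r$. This contradicts the first assertion.
\end{proof}

\subsection{Igusa's series}\label{igusa}
Let $k=\FF_q$ and $f\in\cO[x_1,\dots,x_m]$. Let $X\subset\AA^{m+1}_\cO$ be given by $z(z-f(x))=0$. The set $X(\cO)$ is the union of two graphs, so
$$\card Y_n(k)=2q^{m(n+1)}-\card\{x\in(\cO/\pi^{n+1})^m\mid f(x)=0\}.$$
Thus Theorem \ref{local} (1) without its hypothesis on the characteristic would imply the rationality of Igusa's series over every local field.

\end{document}
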